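# A leave-one-out proof of optimal covariance shrinkage for Hotelling's $T^2$ in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson and Latimer identified the covariance shrinker that asymptotically maximizes the detection criterion of Hotelling's $T^2$ when $p/n\to\phi\in(0,1)$, and they constructed a finite-sample shrinker with the same limiting performance. Their proof uses optimal local laws, estimates at the spectral edges, and a singular integral equation. We give a short proof that needs none of these. Our approach is to show that deleting one observation acts on shrinkers through an operator that is diagonal on resolvent functions. This fact gives both the limiting variance and the optimizer. Only classical results of random matrix theory are quoted, and the regularity assumption on the population spectrum is removed.

## 1. Introduction

Hotelling's $T^2$ test for equality of means loses much of its power when the dimension $p$ is comparable to the sample size $n$ [1]. A common remedy is to apply a function, called a *shrinker*, to the eigenvalues of the sample covariance matrix [9, 10]. Robinson and Latimer [13] determined which function is asymptotically best. Their Theorem 5.6 finds the limit of the detection criterion and maximizes it, and their Theorem 5.8 shows that an explicit data-driven shrinker attains the maximum.

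Their proof, the only one we know, is demanding for three reasons. First, the shrinker is built from kernel estimates of bandwidth $n^{-1/3}$. These are controlled through the local law of Knowles and Yin [6], a local Ledoit–Péché law [7], the Helffer–Sjöstrand formula, and derivative bounds at the spectral edges. Second, the null variance contains two resolvents, which are handled by fluctuation averaging. (Stronger two-resolvent local laws appear in [11]. The estimates of [17] avoid edge regularity, but hold at a fixed distance from the spectrum.) Third, the optimizer is obtained by solving a singular integral equation.

In this paper we replace each of these steps by an elementary one.

1. In Theorem 3.3, we prove a weak local law that suffices for the whole argument. It treats the bulk, the edges and the gaps of the spectrum alike.
2. In Lemma 4.3 and Theorem 5.1, we invert the variance operator by inspection and compute the variance by squaring a leave-one-out identity.
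3. In Theorems 5.2 and 5.4, we deduce the two optimality theorems, without the spectral regularity assumption of [13].

Two clauses of those theorems cannot hold as printed. Remark 2.1 explains this and states what we prove in their place.

The shrinker, the operator $\Gamma$, and the use of Cauchy–Schwarz and Poisson smoothing come from [13]. Our variance identity is a vector form of the resolvent computation in its Section S.4. The leave-one-out derivation of the limiting equation follows [16, 8], and leave-one-out estimates of shrunken eigenvalues appear in [3]. Lemma 3.1 is a multiplicative analogue of known Hölder estimates for free convolution with a semicircle law [4, 12]. Consistency of the kernel estimates was first shown in [5, 9].

Section 2 states the problem. Section 3 proves the weak local law, and Section 4 applies it to nonlinear shrinkage. Section 5 contains the main theorems.

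## 2. Problem and preview of the proof

Let $\mathbf x_1,\dots,\mathbf x_n\in\mathbb R^p$ be a reference sample with covariance $\Sigma$ and sample mean $\bar{\mathbf x}$, and let $\mathbf y$ be a test vector with the same covariance. Put $N=n-1$ and
$$S=N^{-1}\sum_j(\mathbf x_j-\bar{\mathbf x})(\mathbf x_j-\bar{\mathbf x})'=\sum_i\lambda_i\mathbf u_i\mathbf u_i'.$$
A shrinker is a real function $f$, which may depend on $n$ and on the reference sample. The test statistic is $\tilde T_n^2(f)=(\mathbf y-\bar{\mathbf x})'f(S)(\mathbf y-\bar{\mathbf x})$. A mean shift $\boldsymbol\mu$ raises it by about $\boldsymbol\mu'f(S)\boldsymbol\mu$, while its null fluctuations have scale $\sqrt p\,\sigma_n^o(f)$, where
$$\sigma_n^o(f)^2=p^{-1}\operatorname{tr}\big(f(S)\Sigma f(S)\Sigma\big).$$
The aim is to maximize the ratio of these two quantities.

Let $w$ be the limiting spectral density of $S$, let $\mathcal Hf(x)=\pi^{-1}\,\mathrm{p.v.}\!\int f(t)(t-x)^{-1}dt$, and put
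$$g=1-\phi-\phi\pi x\,\mathcal Hw,\qquad G=-\phi\pi xw,\qquad \delta=\frac{x}{g^2+G^2},\qquad a=x\delta w .$$
The signal prior enters through a function $h=\bar hw$. The optimal shrinker of [13] is
$$f^*=\frac{g^2h+gG\,\mathcal Hh}{a}-\mathcal H\Big[\frac{G^2\,\mathcal Hh+Ggh}{a}\Big],\tag{2.1}$$
with the common factor $w$ cancelled in each fraction.

The idea of our proof is as follows. Write $S=S_j+\mathbf c_j\mathbf c_j'$, where $S_j$ does not involve $\mathbf x_j$. For $r_z(x)=1/(x-z)$, the Sherman–Morrison formula gives $r_z(S_j)\mathbf c_j\approx\theta(z)r_z(S)\mathbf c_j$ for a deterministic scalar $\theta(z)$. By linearity,
$$f(S_j)\mathbf c_j\approx(\Gamma f)(S)\mathbf c_j,\qquad\text{where }\Gamma r_z=\theta(z)r_z.$$
The squared $\Sigma$-norm of the left side concentrates around a multiple of $\sigma_n^o(f)^2$. That of the right side, averaged over $j$, is an integral of $(\Gamma f)^2$. To invert $\Gamma$, one replaces $\theta$ by $1/\theta$.

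**Remark 2.1 (Comparison with [13]).** We cite the revision dated July 2026 and correct three misprints. The prior covariance is $\Omega/p$, as in the proof of Theorem 5.6 there. The operator $\tilde\Gamma_n$ carries a factor $\pi$, as in Section S.5. The kernel $K_{nj}$ is evaluated at $x$, as in the accompanying code. Two clauses need amendment.

* Theorem 5.6(a) is stated for all regular shrinkers with the *estimated* variance. It fails for some shrinkers that oscillate at exactly the kernel bandwidth (Remark 5.3). We prove it for all regular shrinkers with the true variance, and with the estimated variance for shrinkers that vary more slowly than the bandwidth. Optimality is proved against all regular shrinkers, under both normalizations.
* Theorem 5.8 calls the proposed shrinker regular, which includes being $C^2$. The kernels have square-root singularities, so the shrinker is in general not differentiable. We prove that it is bounded near the spectrum and nondegenerate, and we replace the derivative bounds by a Hölder bound.

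## 3. Background on random matrix theory

**Assumption [Train].**

* [Train1] $[\mathbf x_1,\dots,\mathbf x_n]=\Sigma^{1/2}W$, where the entries of $W$ are i.i.d. from a fixed sub-Gaussian law with mean zero and variance one.
* [Train2] $\Sigma$ is deterministic, with spectrum in a fixed interval $[\tau_-,\tau_+]\subset(0,\infty)$.
* [Train3] $p/n=\phi+O(1/p)$ with $\phi\in(0,1)$.
* [Train4] The spectral distribution of $\Sigma$ is within $O(1/p)$ of a fixed law $\pi_\infty$ in 1-Wasserstein distance.

These are the assumptions of [13] without its regularity condition [Train5]. They are in force from now on. We quote three results.

**(R1) Marčenko–Pastur theorem [15].** The spectral distribution $\mu_n$ of $S$ converges weakly in probability to a law $\mu_\infty$. On the upper half-plane $\mathbb C^+$, its Stieltjes transform $m(z)=\int r_z\,d\mu_\infty$ satisfies
$$m=\int\frac{d\pi_\infty(\tau)}{\tau\beta-z},\qquad\text{where }\beta(z):=1-\phi-\phi zm(z).\tag{3.1}$$

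**(R2) Extreme eigenvalues [2, 18].** With probability tending to one, the spectrum of $S$ lies in any given neighborhood of $J_0=[\tau_-(1-\sqrt\phi)^2,\ \tau_+(1+\sqrt\phi)^2]$. In particular, $F:=\operatorname{supp}\mu_\infty\subset J_0$.

**(R3) Hanson–Wright inequality [14].** For a deterministic complex matrix $B$ and $0<t\le1$,
$$\Pr\big[\,|\mathbf x_j'B\mathbf x_j-\operatorname{tr}\Sigma B|>tn\|B\|\,\big]\le Ce^{-cnt^2}.$$

We also use textbook properties of $\mathcal H$. It is bounded on $L^q(\mathbb R)$ for $1<q<\infty$, is antisymmetric, commutes with positive dilations, and satisfies $\mathcal H^2=-I$.

The letters $c,C$ denote positive constants that may change from line to line. We fix a compact interval $J\subset(0,\infty)$ with $J_0$ in its interior, and set
$$\Delta=n^{-1/3},\qquad\eta=n^{-2/5},\qquad\epsilon=n^{-1/11},\qquad\mathcal D=\{x+iy:x\in J,\ \eta\le y\le1\}.$$

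### 3.1. The limiting equation

Put $\theta=1/\beta$ and $\zeta=z\theta$. Since $-1/\zeta$ is the Stieltjes transform of $(1-\phi)\delta_0+\phi\mu_\infty$, we have $\zeta(z)\in\mathbb C^+$. Equation (3.1) gives $\beta=1-\phi\int\tau(\tau-\zeta)^{-1}d\pi_\infty$. Thus $\Psi(\zeta(z))=z$, where
$$\Psi(\zeta):=\zeta-\phi\int\frac{\tau\zeta}{\tau-\zeta}\,d\pi_\infty(\tau).$$

**Lemma 3.1.** *We have $|\beta-1|\le\sqrt\phi$ on $\mathbb C^+$. For $z,z_1,\zeta_1$ in a bounded subset of $\mathbb C^+$,*
$$|\zeta(z_1)-\zeta(z)|^3\le C|z_1-z|,\qquad|\zeta_1-\zeta(z)|^3\le C\,\frac{|\Psi(\zeta_1)-z|}{\operatorname{Im}\zeta_1}.\tag{3.2}$$

*Proof.* Let $\zeta_2=\zeta(z)\neq\zeta_1$ and $e_l=\tau/(\tau-\zeta_l)$ for $l=1,2$. Then
$$\frac{\Psi(\zeta_1)-\Psi(\zeta_2)}{\zeta_1-\zeta_2}=1-\phi\int e_1e_2\,d\pi_\infty,\qquad\frac{\operatorname{Im}\Psi(\zeta_l)}{\operatorname{Im}\zeta_l}=1-\phi\int|e_l|^2d\pi_\infty.$$
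As $\operatorname{Im}\Psi(\zeta_2)>0$, we have $\phi\int|e_2|^2d\pi_\infty\le1$. Cauchy–Schwarz gives $|\beta-1|=\phi|\int e_2\,d\pi_\infty|\le\sqrt\phi$, so $\zeta$ is bounded on bounded sets. The two identities combine to
$$2\operatorname{Re}\frac{\Psi(\zeta_1)-z}{\zeta_1-\zeta_2}=\frac{\operatorname{Im}\Psi(\zeta_1)}{\operatorname{Im}\zeta_1}+\frac{\operatorname{Im}z}{\operatorname{Im}\zeta_2}+\phi\int|e_1-\bar e_2|^2d\pi_\infty.$$
Here $|e_1-\bar e_2|\ge c|\zeta_1-\bar\zeta_2|\ge c|\zeta_1-\zeta_2|$. Multiply through by $|\zeta_1-\zeta_2|$. If $\zeta_1=\zeta(z_1)$, the first term on the right is positive, and we get the first bound. In general $\operatorname{Im}\Psi(\zeta_1)\ge-|\Psi(\zeta_1)-z|$, which gives the second. ∎

It follows that $\beta$, $\theta$ and $m$ are $\frac13$-Hölder up to the real axis on bounded sets away from $0$. Hence $\mu_\infty$ has a Hölder density $w$. On the real axis $\beta=g+iG$ and $\operatorname{Im}\theta=\phi\pi\delta w$. The function $\theta-1$ is continuous on the closed half-plane and vanishes at infinity, so it is the Stieltjes transform of $\pi^{-1}\operatorname{Im}\theta\,dx$. With $d\nu_\infty:=\delta\,d\mu_\infty$, we therefore have
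$$\theta(z)=1+\phi\int r_z\,d\nu_\infty,\qquad\beta(z)=1-\phi\int x\,r_z\,d\mu_\infty,\tag{3.3}$$
the second formula being the definition of $\beta$. On the real axis, put $b=\operatorname{Re}\theta=1+\phi\pi\mathcal H[\delta w]$. Since $|\beta-1|\le\sqrt\phi<1$, the functions $g$, $b$ and $\delta$ are $\frac13$-Hölder and bounded below by a positive constant on $J$.

### 3.2. A weak local law

Let $\bar{\mathbf x}_{(j)}$ be the mean of the observations other than $\mathbf x_j$, and put
$$\mathbf c_j=n^{-1/2}(\mathbf x_j-\bar{\mathbf x}_{(j)}),\qquad S_j=N^{-1}\sum_{l\ne j}(\mathbf x_l-\bar{\mathbf x}_{(j)})(\mathbf x_l-\bar{\mathbf x}_{(j)})'.$$
Write $\operatorname{avg}$ for $n^{-1}\sum_j$. Direct computation gives $S=S_j+\mathbf c_j\mathbf c_j'$ and $\operatorname{avg}\mathbf c_j\mathbf c_j'=S/N$. With $R=r_z(S)$, $R_j=r_z(S_j)$ and $q_j=1+\mathbf c_j'R_j\mathbf c_j$, the resolvent identity gives
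$$R_j\mathbf c_j=q_jR\,\mathbf c_j.\tag{3.4}$$
Let $\nu_n=p^{-1}\sum_i(\mathbf u_i'\Sigma\mathbf u_i)\delta_{\lambda_i}$. The empirical versions of (3.3) are
$$\theta_n=1+\frac{\operatorname{tr}\Sigma R}{N}=1+\frac pN\int r_z\,d\nu_n,\qquad\beta_n=1-\frac{\operatorname{tr}SR}{N}=\operatorname{avg}q_j^{-1},$$
where the last equality holds because $\mathbf c_j'R\mathbf c_j=1-q_j^{-1}$.

**Lemma 3.2.** *Let $n^{-1/2}\log n\le t\le1$. For each $j$, let $\mathcal B_j$ be a family of $\exp(o(nt^2))$ matrices determined by $(\mathbf x_l)_{l\ne j}$. With probability tending to one, $\max_j\|\mathbf c_j\|\le C$ and*
$$|\mathbf c_j'B\mathbf c_j-N^{-1}\operatorname{tr}\Sigma B|\le Ct\|B\|\qquad\text{for all $j$ and all }B\in\mathcal B_j.$$

*Proof.* By (R3) and $\mathbb E\|\bar{\mathbf x}\|^2\le C$, we may assume $\|\mathbf x_j\|\le C\sqrt n$ and $\|\bar{\mathbf x}_{(j)}\|\le\log n$ for all $j$. Then $\mathbf c_j'B\mathbf c_j=n^{-1}\mathbf x_j'B\mathbf x_j+O(t\|B\|)$. Apply (R3) conditionally and take a union bound. ∎

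**Theorem 3.3 (Weak local law).** *With probability tending to one,*
$$|\theta_n-\theta|+|\beta_n-\beta|+\max_j|q_j-\theta|\le n^{-c}\qquad\text{on }\mathcal D.$$
*Consequently, the Stieltjes transforms of $\mu_n-\mu_\infty$ and $\nu_n-\nu_\infty$ are $O(n^{-c})$ on $\mathcal D$.*

*Proof.* Let $A$ be $I$ or $\Sigma(\Sigma-\hat\zeta)^{-1}$, with $|\hat\zeta|\le n$ and $\operatorname{Im}\hat\zeta\ge1/n$. Apply Lemma 3.2 with $t=n^{-1/2}\log n$ to $B=AR_j$, for $(z,\hat\zeta)$ in a net of polynomial size. We have $\|R_j\|\le1/\eta$ and $t/\eta=o(\epsilon)$, and $R_j-R$ has rank one and norm at most $2/\eta$. Hence
$$|\mathbf c_j'AR_j\mathbf c_j-N^{-1}\operatorname{tr}\Sigma AR|\le\epsilon(1+\|A\|).\tag{3.5}$$
All terms have polynomially bounded Lipschitz constants, so (3.5) holds simultaneously for all $j$, all $z\in\mathcal D$ and all such $A$. In particular, $|q_j-\theta_n|\le2\epsilon$.

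Put $\zeta_n=z\theta_n$ and $\ell=\epsilon^{1/4}$. We claim that $|\zeta_n-\zeta|\le C\epsilon^{1/12}$ on $\mathcal D$.

*Case 1: $\operatorname{Im}\zeta_n(z)\ge\ell$.* Then $|\theta_n|\ge c\ell$ and $|q_j|\ge|\theta_n|/2$, so
$$|\beta_n\theta_n-1|=|\operatorname{avg}(\theta_n-q_j)/q_j|\le4\epsilon/|\theta_n|.$$
It follows that $\hat\zeta:=z/\beta_n=\zeta_n+O(\epsilon)$, whence $\operatorname{Im}\hat\zeta\ge\ell/2$ and $|\hat\zeta|\le n$. Take $A=\Sigma(\Sigma-\hat\zeta)^{-1}$, which has norm $O(1/\ell)$. By $RS=I+zR$, (3.4) and (3.5),
$$\frac{\operatorname{tr}A+z\operatorname{tr}AR}{N}=\operatorname{avg}\frac{\mathbf c_j'AR_j\mathbf c_j}{q_j}=\beta_n\frac{\operatorname{tr}\Sigma AR}{N}+O(\epsilon/\ell^2).$$
Since $(\beta_n\Sigma-z)A=\beta_n\Sigma$, this reads
$$N^{-1}\operatorname{tr}A=\beta_n(\theta_n-1)+O(\epsilon^{1/2})=1-\beta_n+O(\epsilon^{1/2}).$$
By [Train3] and [Train4], the left side is $\phi\int\tau(\tau-\hat\zeta)^{-1}d\pi_\infty+O(1/(n\ell^2))$. Therefore
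$$z/\hat\zeta=\Psi(\hat\zeta)/\hat\zeta+O(\epsilon^{1/2}).$$
For large $|\hat\zeta|$ the left side is near $0$ and the right side is near $1$, so $|\hat\zeta|\le C$. Thus $|\Psi(\hat\zeta)-z|\le C\epsilon^{1/2}$, and the second bound in (3.2) gives the claim.

*Case 2: $\operatorname{Im}\zeta_n(z)<\ell$.* From $\zeta_n=z+(p/N)\int(xr_z-1)\,d\nu_n$ we get
$$\max(1,|\zeta_n'|)\le1+\frac pN\int x|r_z|^2d\nu_n=\frac{\operatorname{Im}\zeta_n}{\operatorname{Im}z}.$$
Move vertically upward from $z$ to the first point $z_1$ at which $\operatorname{Im}\zeta_n=\ell$. By the display, this point exists and $\operatorname{Im}z_1\le\ell$. Integrating the bound on $\zeta_n'$ along the segment gives $|\zeta_n(z)-\zeta_n(z_1)|\le\ell\log(1/\eta)$. The first bound in (3.2) gives $|\zeta(z)-\zeta(z_1)|\le C\ell^{1/3}$. Case 1 applies at $z_1$, and the claim follows.

Dividing by $z$ shows that $\theta_n$, and hence every $q_j$, is within $n^{-c}$ of $\theta$. Since $|\theta|\ge1/2$, averaging $q_j^{-1}$ gives the bound for $\beta_n$. ∎

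## 4. Nonlinear shrinkage

**Definition 4.1.** For a function $v$ on $J$, let
$$\|v\|_\Delta=\sup_J|v|+\sup_{x\ne y}\frac{|v(x)-v(y)|}{(|x-y|/\Delta)^{1/3}}.$$
A sequence of random functions is *tame* if $\|v\|_\Delta=O_P(n^\gamma)$ for every $\gamma>0$. As in [13], a sequence of shrinkers $f\in C^2(\mathbb R)$ is *regular* if it is uniformly bounded, $\|f'\|_\infty\prec n^{1/3}$, $\|f''\|_\infty\prec n^{2/3}$, and $\|\Sigma f(S)\|_{HS}^2\asymp p$ in probability. Here $\prec$ denotes a bound that holds with high probability up to a factor $n^\gamma$, for every $\gamma>0$.

Regular shrinkers and fixed $\frac13$-Hölder functions are tame, and so are sums and products of tame functions. We write $X\simeq Y$ if $X-Y=O_P(n^{-c})$ for some $c>0$, uniformly on $J$ in the case of functions.

By (R2), we may multiply any test function $v$ by a fixed smooth cutoff that is supported in $J$ and equals one near $J_0$. We may then regard $v$ as a function on $\mathbb R$. Its Poisson smoothing satisfies
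$$v^\eta:=\frac1\pi\int_Jv(t)\operatorname{Im}r_{t+i\eta}\,dt,\qquad\|v-v^\eta\|_\infty\le C(\eta/\Delta)^{1/3}\|v\|_\Delta\le n^{-c}\|v\|_\Delta,\tag{4.1}$$
because the Poisson kernel has a finite moment of order $\frac13$.

### 4.1. Ledoit–Péché theory

**Lemma 4.2 (Small-scale law).** *Let $(\rho_n,\rho)$ be $(\mu_n,\mu_\infty)$ or $(\nu_n,\nu_\infty)$. With probability tending to one, for all $z\in J+i\Delta$ and all $v$,*
$$\int|r_z|\,d(\rho_n+\rho)\le C\log n,\qquad\Big|\int vr_z\,d(\rho_n-\rho)\Big|+\Big|\int v\,d(\rho_n-\rho)\Big|\le n^{-c}\|v\|_\Delta.$$

*Proof.* Write $z=x+i\Delta$. On $J$ we have $|r_z|\le C\int_\Delta^1s^{-1}\operatorname{Im}r_{x+is}\,ds$. Both measures have bounded Stieltjes transforms on $\mathcal D$, so the first bound follows.

By that bound and (4.1), we may replace $v$ by $v^\eta$ in $\int vr_z\,d(\rho_n-\rho)$. For $z_1=t\pm i\eta$ we have $r_{z_1}r_z=(r_{z_1}-r_z)/(z_1-z)$, so Theorem 3.3 gives
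$$\Big|\int r_{z_1}r_z\,d(\rho_n-\rho)\Big|\le\frac{n^{-c}}{|t-x|+\Delta}.$$
Integrating over $t\in J$ costs a factor $\log n$. For the last term, apply this result to $v/r_z$. ∎

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu_\infty)$, and let $\|u\|_a^2=\int u^2x\delta\,d\mu_\infty$ be the equivalent weighted norm. Since $w$ is bounded, $\mathcal H_w\psi:=\mathcal H[\psi w]$ is a bounded antisymmetric operator on $L^2(\mu_\infty)$. Define
$$\Gamma f=bf-\phi\pi\mathcal H_w[\delta f],\qquad Lf=gf+\phi\pi\mathcal H_w[xf],\qquad L^*f=gf-\phi\pi x\,\mathcal H_wf.$$
The last operator is the adjoint of $L$. The limiting standard deviation of [13] is $\sigma_\infty(f)=\|\Gamma f\|_a$.

**Lemma 4.3 (Inversion).** *For $z\in\mathbb C^+$, we have $\Gamma r_z=\theta(z)r_z$ and $Lr_z=\beta(z)r_z$. Hence $L=\Gamma^{-1}$.*

*Proof.* Since $b=1+\phi\pi\mathcal H[\delta w]$ and $g=1-\phi\pi\mathcal H[xw]$, for smooth $f$ we have
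$$\Gamma f(x)=f(x)-\phi\int\frac{f(y)-f(x)}{y-x}\,d\nu_\infty(y),\qquad Lf(x)=f(x)+\phi\int\frac{f(y)-f(x)}{y-x}\,y\,d\mu_\infty(y).$$
The divided difference of $r_z$ is $-r_z(x)r_z(y)$, so (3.3) gives both formulas. Finally, $\theta\beta=1$, and the functions $\operatorname{Im}r_z$ span a dense subspace. ∎

### 4.2. Ledoit–Wolf approximation

Let $k(s)=(2\pi)^{-1}\sqrt{(4-s^2)_+}$ and $K(s)=\mathcal Hk(s)=(2\pi)^{-1}\big(-s+\operatorname{sign}(s)\sqrt{(s^2-4)_+}\big)$. With $s=(x-y)/(\Delta y)$, put $k(x,y)=k(s)/(\Delta y)$ and $K(x,y)=K(s)/(\Delta y)$. Writing $\phi_n=p/n$, the estimates of [9, 13] are
$$\tilde w_n(x)=\int k(x,y)\,d\mu_n(y),\qquad\mathcal H_n\psi(x)=\int K(x,y)\psi(y)\,d\mu_n(y),$$
$$g_n=1-\phi_n-\phi_n\pi x\,\mathcal H_n1,\qquad\tilde d_n=\frac{x}{g_n^2+(\phi_n\pi x\tilde w_n)^2}.$$
For $u$ supported in $J$, a change of variables shows that $\int k(x,y)u(y)\,dy$ equals
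$$\mathcal Au(x):=\int u\Big(\frac x{1+\Delta s}\Big)\frac{k(s)}{1+\Delta s}\,ds.$$
This operator is an average of dilations, so it commutes with $\mathcal H$. Since $K(\cdot,y)=\mathcal H[k(\cdot,y)]$, replacing $\mu_n$ by $\mu_\infty$ in $\mathcal H_n$ gives the deterministic operator
$$\mathcal H_\Delta\psi:=\mathcal H\mathcal A[\psi w]=\mathcal A\mathcal H[\psi w].$$

**Lemma 4.4.**

*(a) With probability tending to one, $\|\mathcal H_n\psi\|_\Delta+\|\mathcal H_\Delta\psi\|_\Delta\le C\log n\,\sup_J|\psi|$ for all $\psi$. If $\psi$ is tame, then $\mathcal H_n\psi\simeq\mathcal H_\Delta\psi$.*

*(b) The functions $g_n$, $\tilde d_n$ and $1/\tilde d_n$ are tame. Moreover, $g_n\simeq g$, $\tilde d_n\simeq\delta$ and $1+\phi_n\pi\mathcal H_n\tilde d_n\simeq b$.*

*(c) On $L^2(\mu_\infty)$, the operators $\mathcal H_\Delta$ are uniformly bounded and converge strongly to $\mathcal H_w$, and $\|\mathcal H_\Delta+\mathcal H_\Delta^*\|\to0$.*

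*Proof.* (a) We have $K(x,y)=v(x,y)\,r_{x+i\Delta}(y)$ with $v=-(s+i/y)K(s)$. The functions $K(s)$ and $sK(s)$ are bounded and $\frac12$-Hölder, and $s$ is $C/\Delta$-Lipschitz on $J\times J$. Hence $\|v\|_\Delta\le C$ in each variable. In particular, for $|x-x_1|\le\Delta$,
$$|K(x,y)|+\frac{|K(x,y)-K(x_1,y)|}{(|x-x_1|/\Delta)^{1/3}}\le C|r_{x+i\Delta}(y)|.$$
Both assertions now follow from Lemma 4.2. The same argument applies to $k$.

(b) By (a), $\mathcal H_n1+i\tilde w_n$ is tame and is $\simeq\mathcal A[\mathcal Hw+iw]$. The latter is $\simeq\mathcal Hw+iw$ by Hölder continuity. Since $g^2+G^2\ge c$, the assertions about $g_n$ and $\tilde d_n$ follow. Likewise, $\mathcal H_n\tilde d_n\simeq\mathcal H_n\delta\simeq\mathcal A\mathcal H[\delta w]\simeq\mathcal H[\delta w]$, because $b$ is Hölder.

(c) Let $D_tu(x)=e^{-t/2}u(e^{-t}x)$, a strongly continuous unitary group on $L^2(\mathbb R)$. Substituting $1+\Delta s=e^{\Delta t}$ gives
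$$\mathcal A=\int D_{\Delta t}\,k_\Delta(t)\,dt,\qquad k_\Delta(t)=e^{\Delta t/2}k\big((e^{\Delta t}-1)/\Delta\big).$$
Now $k_\Delta\to k$ in $L^1$, and $k$ is an even probability density. Hence $\mathcal A$ is uniformly bounded, $\mathcal A\to I$ strongly, and $\|\mathcal A-\mathcal A^*\|\to0$. The assertions follow because $w$ is bounded and $\mathcal H$ is antisymmetric. ∎

## 5. Optimality of the shrinker

### 5.1. Null variance

The variance estimate of [13] is
$$\tilde\sigma_n(f)^2=\int(\tilde\Gamma_nf)^2\,x\tilde d_n\,d\mu_n,\qquad\tilde\Gamma_nf=(1+\phi_n\pi\mathcal H_n\tilde d_n)f-\phi_n\pi\mathcal H_n[\tilde d_nf].$$
Its deterministic counterpart involves $\Gamma_\Delta f:=bf-\phi\pi\mathcal H_\Delta[\delta f]$.

**Theorem 5.1.** *If $f$ is tame, then $\sigma_n^o(f)^2\simeq\|\Gamma f\|_a^2$ and $\tilde\sigma_n(f)^2\simeq\|\Gamma_\Delta f\|_a^2$.*

*Proof.* By Lemma 4.4, $\tilde\Gamma_nf$ is tame and $\tilde\Gamma_nf\simeq\Gamma_\Delta f$. The second assertion thus follows from Lemma 4.2.

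For the first, by homogeneity it suffices to obtain an error $O(n^{-c})$ simultaneously for all $f$ supported in $J$ with $\|f\|_\Delta\le1$. We compute $\|\Sigma^{1/2}f^\eta(S_j)\mathbf c_j\|_2^2$ in two ways.

Step functions with mesh $\Delta\epsilon^3$ and values in $\epsilon\mathbb Z$ form a $C\epsilon$-net for these $f$ in the supremum norm. The net has at most $(C/\epsilon)^{C/(\Delta\epsilon^3)}=\exp(o(n\epsilon^2))$ elements. So Lemma 3.2, with $t=\epsilon$ and $B=f(S_j)\Sigma f(S_j)$, applies uniformly in $f$ with error $O(\epsilon)$. By (4.1), we may interchange $f$ and $f^\eta$. Also $\|f^\eta(S_j)-f^\eta(S)\|_{HS}\le C/\eta=n^{-1/10}O(\sqrt n)$, because $R_j-R$ has rank one. Hence
$$\|\Sigma^{1/2}f^\eta(S_j)\mathbf c_j\|_2^2=(p/N)\,\sigma_n^o(f)^2+O(n^{-c}).\tag{5.1}$$

On the other hand, with $z=t+i\eta$, put
$$u=\frac1\pi\int_Jf(t)\operatorname{Im}[\theta(z)r_z]\,dt.$$
By Lemma 4.3, $u=\Gamma f^\eta$ on $F$. By (3.4), Theorem 3.3 and the bound $\int_J|r_z(x)|\,dt\le C\log n$,
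$$f^\eta(S_j)\mathbf c_j=\frac1\pi\int_Jf(t)\operatorname{Im}[q_j(z)R(z)]\,\mathbf c_j\,dt=u(S)\mathbf c_j+O(n^{-c})\tag{5.2}$$
in Euclidean norm. Insert (5.2) into (5.1) and use $\operatorname{avg}\mathbf c_j\mathbf c_j'=S/N$. This gives
$$\sigma_n^o(f)^2=p^{-1}\operatorname{tr}\big(\Sigma\,Su(S)^2\big)+O(n^{-c})=\int xu^2\,d\nu_n+O(n^{-c}).$$

The function $\pi u$ is the imaginary part of the convolution of $f(t)\theta(t+i\eta)$ with $1/(t-i\eta)$. The first factor has bounded $\Delta$-norm and support in $J$, so $\|u\|_\Delta\le C\log n$. Lemma 4.2 therefore replaces $\nu_n$ by $\nu_\infty$, which yields $\|\Gamma f^\eta\|_a^2$. Since $\Gamma$ is bounded, (4.1) completes the proof. ∎

### 5.2. Detection power and optimal shrinkage

**Assumption [Test].** The test vector is $\mathbf y=\boldsymbol\mu+\Sigma^{1/2}\mathbf z$, where $\mathbf z$ is distributed as a column of $W$, and $\boldsymbol\mu$, $\mathbf z$, $W$ are independent. Under the alternative, $\boldsymbol\mu\sim\mathcal N(0,\Omega/p)$, with $\Omega$ deterministic and $\|\Omega\|=O(\sqrt p)$. There is a $\frac13$-Hölder function $\bar h$ on $J$, nonzero in $L^2(\mu_\infty)$, such that every regular $f$ satisfies
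$$p^{-3/2}\operatorname{tr}(\Omega f(S))=\langle f,\bar h\rangle+o_P(1).$$

In [13], $\bar h$ is $C^2$ on $F$, which is there a finite union of intervals, so it has such an extension to $J$. The detection criteria are
$$\mathcal U_n(f)=\frac{\boldsymbol\mu'f(S)\boldsymbol\mu}{\sqrt p\,\tilde\sigma_n(f)},\qquad\mathcal U_n^o(f)=\frac{\boldsymbol\mu'f(S)\boldsymbol\mu}{\sqrt p\,\sigma_n^o(f)},\qquad\mathcal U_\infty(f)=\frac{\langle f,\bar h\rangle}{\|\Gamma f\|_a}.$$
Given $W$, the Gaussian quadratic form $p^{-1/2}\boldsymbol\mu'f(S)\boldsymbol\mu$ has variance $O(p^{-1})\int f^2d\mu_n$. Hence, for tame $f$,
$$p^{-1/2}\boldsymbol\mu'f(S)\boldsymbol\mu=p^{-3/2}\operatorname{tr}(\Omega f(S))+o_P(1).\tag{5.3}$$

**Theorem 5.2.** *Assume [Train] and [Test].*

*(a) (Deterministic limit.) If $f$ is regular, then $\mathcal U_n^o(f)=\mathcal U_\infty(f)+o_P(1)$. The same holds for $\mathcal U_n(f)$ if in addition $\|f'\|_\infty=o_P(n^{1/3})$.*

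*(b) (Optimal limiting shrinkage.) The function $f^*$ of (2.1) lies in $L^2(F)$ and maximizes $\mathcal U_\infty$ over $L^2(\mu_\infty)\supset L^2(F)$. The maximizer is unique up to a positive factor.*

*(c) Every regular $f$ satisfies $\mathcal U_n(f)\le\mathcal U_\infty(f^*)+o_P(1)$.*

*Proof.* (a) By regularity and Lemma 4.2, $\|f\|\asymp1$ in probability. Hence $\|\Gamma f\|_a\asymp1$, since $\Gamma$ is invertible. The first assertion now follows from (5.3), [Test] and Theorem 5.1. Under the additional hypothesis, $(\mathcal A-I)[f\delta w]$ has bounded support and tends uniformly to zero in probability. So $\|\Gamma_\Delta f-\Gamma f\|=o_P(1)$, and the second assertion follows.

(b) Put $u^*=L^*\bar h/(x\delta)$. Then $u^*=(gh+G\mathcal Hh)/a$, and (2.1) says that $f^*=gu^*-\mathcal H[Gu^*]=Lu^*$. Both functions lie in $L^2(F)$, as $\mathcal H$ is bounded. By Lemma 4.3 and Cauchy–Schwarz,
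$$\langle f,\bar h\rangle=\langle\Gamma f,L^*\bar h\rangle=\langle\Gamma f,x\delta u^*\rangle\le\|\Gamma f\|_a\|u^*\|_a.$$
For $f\neq0$, equality holds exactly when $\Gamma f$ is a positive multiple of $u^*$, that is, when $f$ is a positive multiple of $f^*$. The maximum is $\mathcal U_\infty(f^*)=\|u^*\|_a>0$.

(c) By Lemma 4.4(c),
$$\langle\Gamma_\Delta f,\delta f\rangle=\langle bf,\delta f\rangle+o(1)\|f\|^2\ge c\|f\|^2,$$
so $\|\Gamma_\Delta f\|_a\ge c\|f\|$. The same lemma gives $\Gamma_\Delta^*[x\delta u^*]\to\Gamma^*L^*\bar h=\bar h$. Therefore
$$\langle f,\bar h\rangle=\langle\Gamma_\Delta f,x\delta u^*\rangle+o(1)\|f\|\le\big(\|u^*\|_a+o(1)\big)\|\Gamma_\Delta f\|_a.$$
Now apply (5.3), [Test] and Theorem 5.1. ∎

**Remark 5.3.** The additional hypothesis in (a) cannot be dropped. Let $\Sigma=I$ and $\Omega=\sqrt p\,I$, so that $\nu_n=\mu_n$ and $\delta=\bar h=1$ on $F$. Choose a zero $t>0$ of the Bessel integral $\int k(s)\cos(ts)\,ds=J_1(2t)/t$. Let $e(x)=\cos(t\Delta^{-1}\log x)$ near $J$, cut off smoothly elsewhere. Then $f=1+e$ is regular.

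By the choice of $t$, $\mathcal A[we]\to0$ uniformly, so $\Gamma_\Delta f=1+be+o(1)$ in $L^2(\mu_\infty)$. The Riemann–Lebesgue lemma gives
$$\tilde\sigma_n(f)^2\to1+\tfrac12\int xb^2\,d\mu_\infty<\tfrac32,$$
because $xb^2<x|\theta|^2=1$ wherever $w>0$. However, $\sigma_\infty(f)^2\simeq\sigma_n^o(f)^2=\int f^2d\mu_n\to\frac32$, and $\langle f,\bar h\rangle\to1$. Thus $\mathcal U_n(f)-\mathcal U_\infty(f)$ has a positive limit.

The finite-sample shrinker of [13] is the empirical version of $f^*=Lu^*$. Given an estimate $\bar h_n$ of $\bar h$, it is
$$u_n=\frac{g_n\bar h_n-\phi_n\pi x\,\mathcal H_n\bar h_n}{x\tilde d_n},\qquad f_n=g_nu_n+\phi_n\pi\,\mathcal H_n[xu_n].$$
In the notation of [13], $\xi_n=g_nu_n$ and $\eta_{nj}=-\phi_n\pi\lambda_ju_n(\lambda_j)$. Put $\tilde{\mathcal U}_n(f)=\int\bar h_nf\,d\mu_n/\tilde\sigma_n(f)$. For a threshold $t_0$ and a constant $c_0>0$, put
$$\mathcal P(s)=1-2\exp\big(-c_0(s-t_0)_+^2\big).$$
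The Hanson–Wright lower bound on power in [13] is $\mathbb E\,\mathcal P(\mathcal U_n(f))$, with $c_0$ determined by the law of the entries of $W$.

**Theorem 5.4.** *Assume [Train] and [Test]. Suppose that $\bar h_n$ is regular, or merely tame with $\sup_J|\bar h_n|=O_P(1)$, and that $\int|\bar h_n-\bar h|\,d\mu_n=o_P(1)$. Then $f_n$ is tame, $\sup_J|f_n|=O_P(1)$, and $\|\Sigma f_n(S)\|_{HS}^2\asymp p$ in probability. Moreover,*
$$\mathcal U_n(f_n),\ \ \mathcal U_n^o(f_n),\ \ \tilde{\mathcal U}_n(f_n)\ \longrightarrow\ \mathcal U_\infty(f^*)\qquad\text{in probability.}\tag{5.4}$$
*Consequently, for every regular $f$,*
$$\mathbb E\,\mathcal P(\mathcal U_n(f))\le\mathbb E\,\mathcal P(\mathcal U_n(f_n))+o(1),\qquad\mathbb E\,\mathcal P(\mathcal U_n(f_n))=\mathcal P(\tilde{\mathcal U}_n(f_n))+o_P(1),$$
*and the same holds with $\mathcal U_n^o$ in place of $\mathcal U_n$.*

*Proof.* Convergence of functions is in $L^2(\mu_\infty)$ and in probability. By Lemma 4.4, if $\psi_n$ is tame and $\psi_n\to\psi$, then $\mathcal H_n\psi_n$ is tame and $\mathcal H_n\psi_n\to\mathcal H_w\psi$.

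The function $|\bar h_n-\bar h|$ is tame and bounded, so Lemma 4.2 gives $\bar h_n\to\bar h$. Applying the preceding observation twice, together with Lemma 4.4(b), shows that $u_n$ and $f_n$ are tame and that
$$u_n\to u^*,\qquad f_n\to f^*.$$
In particular, $\int f_n^2\,d\mu_n\to\|f^*\|^2>0$, which gives the Hilbert–Schmidt estimate. By Theorem 5.1 and Lemma 4.4(c), both $\sigma_n^o(f_n)$ and $\tilde\sigma_n(f_n)$ converge to $\|\Gamma f^*\|_a$.

For the numerators, Lemma 4.2 gives $\int\bar h_nf_n\,d\mu_n\to\langle f^*,\bar h\rangle$. It also gives, for any fixed $f\in C_c^\infty$,
$$p^{-3/2}\big|\operatorname{tr}\big(\Omega\,(f_n-f)(S)\big)\big|\le C\int|f_n-f|\,d\mu_n\le C\|f^*-f\|+o_P(1).$$
Such an $f$ is regular if $\|f\|>0$. Apply [Test] to $f$, let $f$ approach $f^*$, and use (5.3). This proves (5.4). The last assertions of the theorem follow from Theorem 5.2, since $\mathcal P$ is bounded, continuous and nondecreasing.

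It remains to bound $f_n$, which was not needed above. Put $\mathcal T=\mathcal A\mathcal H$, $v=\bar h_nw$, $\alpha_1=g/\delta$ and $\alpha_2=xw/\delta$. By Lemma 4.4 and the identity $\mathcal T^2=-\mathcal A^2$,
$$f_n\simeq\frac{g^2\bar h_n}{x\delta}+\phi\pi[\mathcal T,\alpha_1]v-(\phi\pi)^2\big([\mathcal T,\alpha_2]\mathcal Tv-\alpha_2\mathcal A^2v\big),$$
where the brackets denote commutators with multiplication operators. For $x\in J$, the kernel of $\mathcal T$ is at most $C/|x-y|$ in absolute value. The $\alpha_l$ are bounded and $\frac13$-Hölder, so the commutator kernels are at most $C\min(|x-y|^{-2/3},|x-y|^{-1})$. They are therefore bounded in $L^{4/3}(dy)$. Since $v$ and $\mathcal Tv$ are $O_P(1)$ in $L^4(\mathbb R)$, every term is $O_P(1)$ uniformly on $J$. ∎

By Lemmas 4.2 and 4.4, the hypotheses hold with $\bar h_n=1$ when $\Omega=\sqrt p\,I$, and with $\bar h_n=\tilde d_n$ when $\Omega=\sqrt p\,\Sigma$.

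**Remark 5.5 (Power).** Let $f$ be regular or equal to $f_n$, and put $\tilde\Sigma=\Sigma^{1/2}f(S)\Sigma^{1/2}$. Since $\|\boldsymbol\mu\|_2=O_P(p^{1/4})$ and $\|\bar{\mathbf x}\|_2=O_P(1)$, expanding the statistic gives
$$\frac{\tilde T_n^2(f)-\operatorname{tr}\tilde\Sigma}{\sqrt p\,\sigma_n^o(f)}=\frac{\mathbf z'\tilde\Sigma\mathbf z-\operatorname{tr}\tilde\Sigma}{\|\tilde\Sigma\|_{HS}}+\mathcal U_n^o(f)+o_P(1).$$
The first term on the right is sub-Gaussian in the limit by the Hanson–Wright inequality, which is the source of the bound $\mathcal P$. For Gaussian data it is conditionally asymptotically $\mathcal N(0,2)$, because $\|\tilde\Sigma\|/\|\tilde\Sigma\|_{HS}\to0$. In that case $f_n$ asymptotically maximizes the size-adjusted power at every level.

Estimating the centering $\operatorname{tr}\tilde\Sigma$ from the data is the subject of a separate size theorem [13, Lemma 5.3 and Theorem 5.5], which requires sharper rates. We neither use nor reprove that result.
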